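\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks = true]{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\simto}{\overset{\sim}{\to}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\conv}{conv}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
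\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Fusion rules of disconnected reductive groups]{Fusion rules of\\ disconnected reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the tensor product multiplicities of a compact group determine its identity component, and that they determine a compact Lie group up to finitely many possibilities. We obtain the corresponding results for possibly disconnected reductive groups in every characteristic. There the multiplicities also determine the characteristic, unless the identity component is a torus, and the only ambiguity in the identity component is between $\SO_{2n+1}$ and $\Sp_{2n}$ in characteristic $2$. The proofs rest on a rigidity theorem: a homomorphism of Grothendieck semirings that preserves dimensions commutes with every Adams operation of degree prime to the number of components of the target group.
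\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\bk$ of characteristic $p \ge 0$. In this paper, a \emph{reductive group} is a smooth affine algebraic group $G$ over $\bk$, not necessarily connected, with trivial unipotent radical. The classes of finite-dimensional $G$-modules form a subsemiring $\sK^+(G)$ of the Grothendieck ring $\sK(G)$. To know this semiring is to know the \emph{fusion rules} of $G$, that is, the composition multiplicities in tensor products of simple modules. Our problem is to decide how much of $G$ can be recovered from them.

A connected group in characteristic $0$, or a connected compact group, can be recovered completely. This was proved by McMullen~\cite{mcmullen} and Handelman~\cite{handelman}, and again by Kazhdan--Larsen--Varshavsky~\cite{klv}, who applied it to the Langlands conjectures. For other base fields, see~\cite[Appendix~B]{richarz} and Remark~\ref{rmk:char2} below. Without connectedness the statement fails, already for the two nonabelian groups of order $8$. The question of what survives for a general compact group is surveyed in~\cite{zimboras}. One can recover the dimensions of the simple modules~\cite{handelman}, the center~\cite{mueger}, the abelianization, and the lattice of closed normal subgroups. To our knowledge, it has remained open whether one can recover the identity component $G^\circ$.

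The difficulty is that $\sK^+(G)$ contains the semirings of the quotients of $G$, but not those of its subgroups. Nor is there a monoid of dominant weights to work with, as in~\cite{klv}, since a simple module has a whole orbit of highest weights. In Drinfeld's reconstruction theorem for disconnected groups~\cite[\S 4]{drinfeld}, the semirings of all open subgroups, with their $\lambda$-operations, are part of the given data.

Using the semiring alone, we prove the following.
\begin{enumerate}
\item A dimension-preserving homomorphism $\sK^+(G) \to \sK^+(G')$ commutes with the Adams operations of degree prime to $|G'/G'^\circ|$ (Theorem~\ref{thm:adams}). On formal characters, it is induced by a homomorphism of weight lattices (Theorem~\ref{thm:weights}).
\item If $p \neq 2$, then $\sK^+(G)$ determines $G^\circ$, the restriction map $\sK(G) \to \sK(G^\circ)$, and the group of automorphisms of $G^\circ$ induced by $G$. If $p=2$, it determines $G^\circ$ up to exchanging direct factors $\SO_{2n+1}$ and $\Sp_{2n}$. It also determines $p$, unless $G^\circ$ is a torus (Theorem~\ref{thm:identity}).
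\item Only finitely many reductive groups over $\bk$ without nontrivial finite normal $p$-subgroups have given fusion rules (Theorem~\ref{thm:finite}).
\item The identity component of an arbitrary compact group is determined by the fusion rules (Theorem~\ref{thm:compact}). Moreover, a form of the Tannakian theorem of~\cite{klv} holds for disconnected groups (Theorem~\ref{thm:tannaka}).
\end{enumerate}
We make no assumption relating $p$ to the number of components.

\section{Adams operations}
\label{sec:adams}

The definition of $\sK^+(G)$ makes no reference to exterior powers. In this section we show that positivity nevertheless forces homomorphisms to respect most Adams operations.

\subsection{Setting}

All modules are finite-dimensional. Throughout, $G$ and $G'$ are reductive groups over algebraically closed fields $\bk$ and $\bk'$, of characteristics $p$ and $p'$. We set $A := G/G^\circ$, and we use primes for the objects attached to $G'$.

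As an additive monoid, $\sK^+(G)$ is free on the classes of simple modules, so an isomorphism of semirings $\sK^+(G) \simto \sK^+(G')$ induces a bijection on these classes. Homomorphisms of semirings are unital, and we extend them to the Grothendieck rings without changing notation. We say that $\varphi : \sK^+(G) \to \sK^+(G')$ \emph{preserves dimensions} if $\dim \varphi(x) = \dim x$ for all $x$.

For a $G$-module $V$, put $\lambda_t(V) := \sum_j [\Lambda^j V] t^j$. The Koszul complex is exact in every characteristic, so
\begin{equation}
\label{eqn:koszul}
\lambda_{-t}(V) \cdot \sum_{m \ge 0} [\Sym^m V]\, t^m = 1.
\end{equation}
The Adams operations are the additive maps $\psi^n : \sK(G) \to \sK(G)$ defined by
\[
\sum_{n \ge 1} \psi^n[V]\, t^n = -t \cdot \lambda_{-t}(V)^{-1} \cdot \frac{d}{dt} \lambda_{-t}(V).
\]
They commute with restriction to subgroups. For a diagonalizable group with character group $M$, the Grothendieck semiring is $\N[M]$, with basis $(e^\mu)_{\mu \in M}$, and $\psi^n e^\mu = e^{n\mu}$.

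\subsection{Finite abelian groups}

The next proof combines Kronecker's theorem on roots of unity with a congruence argument, of the kind used to read off the primes dividing element orders from a character table~\cite[Chapter~8]{isaacs}.

\begin{lem}
\label{lem:abelian}
Let $M$ be a finite abelian group, and let $\theta : \sK^+(G) \to \N[M]$ be a homomorphism of semirings that preserves dimensions. If $n$ is prime to $|M|$, then $\theta \circ \psi^n = \psi^n \circ \theta$.
\end{lem}

\begin{proof}
We regard elements of $\Z[M]$ as functions on $\Hom(M,\C^\times)$. Let $V$ be a $G$-module of dimension $d>0$. For $s \in \Hom(M,\C^\times)$, write
\[
P_s(t) := \sum_{j=0}^d (-1)^j\, \theta[\Lambda^j V](s)\, t^j = \prod_{i=1}^d \bigl(1 - z_i(s)\, t\bigr).
\]
The $z_i(s)$ are algebraic integers. They are nonzero, since their product $\theta[\Lambda^d V](s)$ is a root of unity. By the definition of $\psi^n$, we have
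\begin{equation}
\label{eqn:power-sums}
\theta(\psi^n[V])(s) = \sum_i z_i(s)^n.
\end{equation}

We first show that the $z_i(s)$ are roots of unity. For an automorphism $\sigma$ of $\overline{\Q}$, equation~\eqref{eqn:koszul} gives
\[
\prod_i \bigl(1 - \sigma(z_i(s))\, t\bigr)^{-1} = \sum_{m \ge 0} \sigma\bigl(\theta[\Sym^m V](s)\bigr)\, t^m.
\]
The $m$th coefficient on the right is a sum of $\dim \Sym^m V$ roots of unity, so it grows at most polynomially in $m$. The left-hand side therefore has no pole in the open unit disc. Thus $|\sigma(z_i(s))| \le 1$ for all $\sigma$, and Kronecker's theorem applies.

Next, we show that every prime dividing the order of some $z_i(s)$ divides the order of $s$. We use induction on the order of $s$. For $s=1$ we have $P_s(t) = (1-t)^d$, because $\theta$ preserves dimensions. Otherwise, let $q$ be a prime dividing the order of $s$, and let $s_1$ be the prime-to-$q$ part of $s$. Let $\mathfrak{q}$ be a maximal ideal containing $q$ in the ring of algebraic integers. A root of unity is congruent to $1$ modulo $\mathfrak{q}$ if and only if its order is a power of $q$. Hence $P_s \equiv P_{s_1} \pmod{\mathfrak{q}}$, and each $z_i(s)$ is congruent to some $z_j(s_1)$. The ratio $z_i(s)/z_j(s_1)$ then has $q$-power order, which completes the induction.

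It follows that there is an integer $N$, prime to $n$, such that the $z_i(s)$ and all the values of $s$ are $N$th roots of unity. Let $\sigma_n$ be the automorphism of the $N$th cyclotomic field that raises these roots to the $n$th power. By~\eqref{eqn:power-sums},
\[
\theta(\psi^n[V])(s) = \sigma_n \Bigl( \sum_i z_i(s) \Bigr) = \sigma_n\bigl(\theta[V](s)\bigr) = (\psi^n \theta[V])(s).
\]
This holds for every $s$, so the lemma follows.
\end{proof}

\subsection{Restriction to cyclic subgroups}

\begin{lem}
\label{lem:detect}
Let $n \ge 1$ be prime to $|A|$, and let $x \in \sK(G)$. Suppose that $x$ restricts to zero in $\sK(C)$ for every finite cyclic subgroup $C \subset G$ whose order is prime to $n$ and nonzero in $\bk$. Then $x=0$.
\end{lem}

\begin{proof}
Suppose that $x \ne 0$. The groups $\sK(C)$ are torsion free, so if $p>0$ we may assume that $x \notin p\sK(G)$. The trace functions of the simple modules are linearly independent, so the trace function $f : G \to \bk$ of $x$ is nonzero. The value $f(g)$ depends only on the semisimple part of $g$. By hypothesis, then, $f$ vanishes on all elements of finite order prime to $n$.

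Choose a semisimple element $g$ with $f(g) \neq 0$. By~\cite[Theorem~7.5]{steinberg}, it normalizes a Borel subgroup of $G^\circ$ and a maximal torus $T$ of that Borel subgroup. Put $a := |A|$. The element $g^a \in G^\circ$ normalizes the same pair, so it lies in $T$. Let $S$ be the largest subtorus of $T$ centralized by $g$. The homomorphism
\[
T \to T, \qquad t \mapsto \prod_{i=0}^{a-1} g^i t g^{-i}
\]
takes values in $S$, and it sends $g^a$ to $g^{a^2}$. Since $S$ is divisible, the coset $gS$ therefore contains an element $h$ with $h^{a^2}=1$.

Let $\ell \neq p$ be a prime not dividing $n$. The elements $hs$, with $s \in S$ of $\ell$-power order, have order prime to $n$ and are dense in $gS$. Hence $f(g)=0$, a contradiction.
\end{proof}

\subsection{Rigidity of Adams operations}

\begin{thm}
\label{thm:adams}
Let $\varphi : \sK^+(G) \to \sK^+(G')$ be a homomorphism of semirings that preserves dimensions. Then $\varphi \circ \psi^n = \psi^n \circ \varphi$ for every $n$ prime to $|A'|$. If $G'$ is connected, then $\varphi$ commutes with all exterior powers.
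\end{thm}

\begin{proof}
Let $C \subset G'$ be a finite cyclic subgroup whose order is prime to $n$ and nonzero in $\bk'$. Apply Lemma~\ref{lem:abelian} to the composition of $\varphi$ with restriction to $C$. We find that for any $x \in \sK(G)$, the element $\varphi(\psi^n x) - \psi^n \varphi(x)$ restricts to zero on $C$. By Lemma~\ref{lem:detect} it vanishes. The last assertion follows from Newton's identities, since $\sK(G')$ is torsion free.
\end{proof}

\begin{rmk}\phantomsection
\label{rmk:sharp}
\begin{enumerate}
\item
\label{it:O2}
The condition on $n$ is needed. Over $\C$, consider $\mathrm{O}_2$ and the normalizer of a maximal torus in $\SL_2$. Each has simple modules $1$, $\varepsilon$, and $V_i$ for $i \ge 1$, with $\varepsilon^2=1$, $\varepsilon V_i = V_i$, and $V_iV_j = V_{i+j} + V_{|i-j|}$, where $V_0 := 1+\varepsilon$. But $\Lambda^2 V_1$ is $\varepsilon$ for the first group and $1$ for the second. The groups are not isomorphic: the elements outside the identity component have order $2$ in the first and $4$ in the second.
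\item
The condition on dimensions is also needed. For every integer $d \ge 2$, there is a homomorphism $\sK^+(\SL_2(\C)) \to \N$ sending the standard module to $d$; see~\cite[\S 1]{klv}.
\end{enumerate}
\end{rmk}

\section{Weights}
\label{sec:weights}

We now deduce from Theorem~\ref{thm:adams} that a dimension-preserving homomorphism comes from a map of weight lattices.

\subsection{Characters of simple modules}

Choose a maximal torus $T \subset G^\circ$. Let $\bX$ be its character lattice, $\Phi \subset \bX$ the root system, and $W$ the Weyl group. Let
\[
\Gamma \subset \GL(\bX)
\]
be the image of $N_G(T)$. This is a finite group of automorphisms of the root datum, it contains $W$ as a normal subgroup, and $\Gamma/W$ is the image of $A$ in $\Out(G^\circ)$.

A choice of positive roots determines the set $\bX^+$ of dominant weights, and an action of $A$ on $\bX$ preserving $\bX^+$. The group $\Gamma$ is generated by $W$ and the image of $A$. For $\lambda \in \bX^+$, let $L(\lambda)$ be the simple $G^\circ$-module of highest weight $\lambda$.

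We write $\Res : \sK(G) \to \sK(G^\circ)$ for restriction and $\ch : \sK(G) \to \Z[\bX]$ for the formal character. Recall that formal characters identify $\sK(G^\circ)$ with $\Z[\bX]^W$. The set of weights of a module $V$ is denoted by $\wt(V)$.

\begin{lem}
\label{lem:clifford}
For each simple $G$-module $V$, there are $\lambda \in \bX^+$ and $m \ge 1$ such that
\[
\ch V = m \sum_{\mu \in A\lambda} \ch L(\mu) \qquad\text{and}\qquad \dim V \le |A| \dim L(\lambda).
\]
Every $\lambda \in \bX^+$ occurs in this way. In particular, every element of $\bX$ is a weight of some $G$-module, and $\ch \sK(G)$ spans $\Q[\bX]^\Gamma$.
\end{lem}

\begin{proof}
We use two facts from Clifford theory, for which see~\cite[\S\S 2.2--2.3]{ahr}. The restriction of $V$ to $G^\circ$ is semisimple, and the restriction of $\Ind_{G^\circ}^G L(\lambda)$ is $\bigoplus_{a \in A} L(a\lambda)$. If $L(\lambda)$ occurs in $V$, then $V$ embeds in $\Ind_{G^\circ}^G L(\lambda)$ by Frobenius reciprocity. This gives the inequality. It also gives the formula, since $\ch V$ is $A$-invariant. To realize a given $\lambda$, take any simple submodule of $\Ind_{G^\circ}^G L(\lambda)$. For the last assertion, note that the $\ch L(\lambda)$ form a basis of $\Z[\bX]^W$ which is permuted by $A$.
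\end{proof}

\subsection{Dimensions}

For compact groups, Handelman~\cite{handelman} showed that the fusion rules determine dimensions. In our setting this follows from a standard growth argument; compare~\cite{cot}.

\begin{lem}
\label{lem:dim}
A homomorphism of semirings $\sK^+(G) \to \sK^+(G')$ that sends simple classes to simple classes preserves dimensions. In particular, every isomorphism does.
\end{lem}

\begin{proof}
Such a homomorphism preserves the length of a module. Let $V \ne 0$ be a $G$-module. The weights of $V^{\otimes n}$ have size $O(n)$. By Lemma~\ref{lem:clifford} and Weyl's dimension formula, the dimensions of its composition factors are bounded by a polynomial in $n$. Hence
\[
\dim V = \lim_{n \to \infty} \len(V^{\otimes n})^{1/n}.
\]
The same formula holds for $G'$, and the lemma follows.
\end{proof}

\subsection{The map of weight lattices}

For a homomorphism $u : \bX \to \bX'$, let $u_* : \Z[\bX] \to \Z[\bX']$ be the induced ring homomorphism.

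\begin{lem}
\label{lem:kernel}
If $\varphi : \sK^+(G) \to \sK^+(G')$ is a homomorphism of semirings that preserves dimensions, then $\ch \circ \varphi$ vanishes on the kernel of $\ch$.
\end{lem}

\begin{proof}
Let $r := [\Ind_{G^\circ}^G \bk]$. Induction from $G^\circ$ is exact, so the tensor identity gives $rx = \Ind_{G^\circ}^G(\Res x)$ for all $x \in \sK(G)$. If $\ch x = 0$, then $\Res x=0$, and so $rx=0$. Now $\ch \varphi(r) \ne 0$, because $\varphi(r)$ has dimension $|A|$. Since $\Z[\bX']$ is a domain, we obtain $\ch \varphi(x)=0$.
\end{proof}

\begin{thm}
\label{thm:weights}
Let $\varphi : \sK^+(G) \to \sK^+(G')$ be a homomorphism of semirings that preserves dimensions. There is a homomorphism $u : \bX \to \bX'$ such that
\begin{equation}
\label{eqn:u}
\ch \circ \varphi = u_* \circ \ch.
\end{equation}
It is unique up to composition with an element of $\Gamma$. If $\varphi$ is an isomorphism, then so is $u$, and $u \Gamma u^{-1} = \Gamma'$.
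\end{thm}

\begin{proof}
By Lemma~\ref{lem:kernel}, there is a ring homomorphism $\theta : \ch \sK(G) \to \Z[\bX']$ with $\theta \circ \ch = \ch \circ \varphi$. Let $V$ be a $G$-module with weights $\mu_1, \dots, \mu_d$, counted with multiplicity, and let $\nu_1, \dots, \nu_d$ be the weights of $\varphi[V]$. The polynomial
\[
\prod_i (t - e^{\mu_i}) = \sum_j (-1)^j \ch(\Lambda^j V)\, t^{d-j}
\]
has its coefficients in $\ch \sK(G)$. Theorem~\ref{thm:adams}, applied to $\ch \circ \varphi : \sK^+(G) \to \sK^+(T')$, shows that $\theta$ sends it to $\prod_i (t - e^{\nu_i})$.

Every $\mu \in \bX$ is a weight of some $V$, so $\Z[\bX]$ is integral over $\ch \sK(G)$. Hence $\theta$ extends to a ring homomorphism $\tilde\theta$ from $\Z[\bX]$ to an algebraic closure of the fraction field of $\Z[\bX']$. Each $\tilde\theta(e^{\mu_i})$ is a root of $\prod_j (t-e^{\nu_j})$. Thus $\tilde\theta(e^\mu) = e^{u(\mu)}$ for a map $u : \bX \to \bX'$. This map is a homomorphism, and it satisfies~\eqref{eqn:u}.

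Suppose that $u_1$ and $u_2$ both satisfy~\eqref{eqn:u}. Consider the complex tori $S := \Hom(\bX,\C^\times)$ and $S' := \Hom(\bX',\C^\times)$, and the maps $v_1, v_2 : S' \to S$ dual to $u_1, u_2$. By Lemma~\ref{lem:clifford}, $v_1$ and $v_2$ induce the same map on $\C[\bX]^\Gamma$, and this algebra separates the $\Gamma$-orbits in $S$. So $S'$ is the union of the closed subsets $\{s : v_2(s) = \gamma v_1(s)\}$ for $\gamma \in \Gamma$. Being irreducible, it equals one of them. Hence $u_2 \in u_1\Gamma$.

Finally, suppose that $\varphi$ is an isomorphism, and let $u'$ be attached to $\varphi^{-1}$. By uniqueness we have $u'u \in \Gamma$ and $uu' \in \Gamma'$, so $u$ is bijective. For $\gamma' \in \Gamma'$, the map $\gamma' u$ also satisfies~\eqref{eqn:u}, and so $\Gamma' u \subset u\Gamma$. The opposite inclusion follows by considering $\varphi^{-1}$ and $u^{-1}$.
\end{proof}

\section{The identity component}
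\label{sec:identity}

In this section we recover the roots from the weights of the simple $G$-modules. For connected groups in characteristic $0$, Chin~\cite{chin} showed that the simple characters determine the root datum. As in~\cite[\S 2]{klv}, we will find the simple roots as minimal differences of weights.

\subsection{An isogeny in characteristic \texorpdfstring{$2$}{2}}
\label{ss:natural}

Let $\bX^\vee$ be the dual lattice of $\bX$. If $p=2$, replace $(\alpha,\alpha^\vee)$ by $(2\alpha, \frac12\alpha^\vee)$ for each $\alpha \in \Phi$ such that $\alpha^\vee \in 2\bX^\vee$. If $p \neq 2$, change nothing. The reflections are unaffected, and the result is a reduced root datum on $\bX$. Denote its set of roots by $\Phi^\natural$, and the corresponding connected reductive group over $\bk$ by $G^\natural$. Since $\langle \alpha,\alpha^\vee \rangle = 2$ for all $\alpha \in \Phi$, we have:
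\begin{equation}
\label{eqn:primitive}
\text{for each $\alpha \in \Phi^\natural$, there is $\eta \in \bX$ with $\langle \eta, \alpha^\vee \rangle \neq 0$ in $\bk$.}
\end{equation}

The isogeny theorem~\cite[Theorem~9.6.5]{springer} provides an isogeny
\[
\iota : G^\circ \to G^\natural
\]
which induces the identity of $\bX$. It is bijective on $\bk$-points, because a finite normal subgroup of $G^\circ(\bk)$ is contained in $T$. The two groups have the same dominant weights, and the pullback of a simple module is simple with the same highest weight. So $\iota^*$ identifies $\sK^+(G^\natural)$ with $\sK^+(G^\circ)$, and we may regard each $L(\lambda)$ as a simple $G^\natural$-module.

\begin{rmk}
\label{rmk:char2}
If $\alpha^\vee \in 2\bX^\vee$, then $\alpha$ is a short root in a component of type $\mathsf{B}_n$ with $n \ge 1$. The positive short roots of this component are a basis of its root lattice, and the halves of their coroots form the dual basis. The component therefore corresponds to a direct factor $\SO_{2n+1}$ of $G^\circ$. Thus, for $p=2$, one obtains $G^\natural$ from $G^\circ$ by replacing each direct factor $\SO_{2n+1}$ by $\Sp_{2n}$.

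In particular, $\sK^+(\SO_{2n+1}) \cong \sK^+(\Sp_{2n})$ in characteristic $2$. With the present definition of $\sK^+$, this case must be excepted from the statement over arbitrary fields in~\cite[Theorem~B.1]{richarz}.
\end{rmk}

\subsection{Weights near an extreme weight}

Fix a $\Gamma$-invariant inner product on $\bX \otimes \R$, and an element $\xi \in \bX$ with trivial stabilizer in $\Gamma$. We choose the positive roots so that $\xi$ is strictly dominant, and we let $\Delta \subset \Phi^\natural$ be the set of simple roots.

By Lemma~\ref{lem:clifford}, the sets of weights of the simple $G$-modules are the sets $\Gamma \cdot \wt L(\lambda)$. Since $\wt L(\lambda) \subset \conv(W\lambda)$, the longest elements of such a set form the orbit $\Gamma\lambda$. Hence, for each $\mu \in \bX$, exactly one of these sets has $\mu$ among its longest elements. Call it $\Omega(\mu)$. If $\mu$ is dominant, then $\Omega(\mu) = \Gamma \cdot \wt L(\mu)$.

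\begin{lem}
\label{lem:vertex}
Let $\eta, \beta \in \bX$. For all large $n$, the weight $\mu := n\xi + \eta$ is dominant, and the following hold.
\begin{enumerate}
\item
\label{it:cone}
If $\mu - \beta \in \Omega(\mu)$, then $\beta \in \N\Delta$.
\item
\label{it:edge}
If $\beta \in \Delta$, then $\mu - \beta \in \Omega(\mu)$ if and only if $\langle \mu, \beta^\vee \rangle \neq 0$ in $\bk$.
\end{enumerate}
\end{lem}

\begin{proof}
Dominance is clear. Let $\gamma \in \Gamma \smallsetminus W$. The points of $\gamma W\xi$ have the same length as $\xi$ and are different from $\xi$, so $\xi$ is at a positive distance from $\conv(\gamma W\xi)$. Dividing by $n$, we see that $\mu - \beta \notin \conv(\gamma W\mu)$ for large $n$. For such $n$, we therefore have $\mu-\beta \in \Omega(\mu)$ if and only if $\mu - \beta \in \wt L(\mu)$. Since $L(\mu)$ is a simple $G^\natural$-module, this proves~\eqref{it:cone}.

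Now let $\beta \in \Delta$. Let $e_\beta, f_\beta$ be Chevalley generators for $G^\natural$, and let $v$ be a highest weight vector of $L(\mu)$. The weight space for $\mu-\beta$ is spanned by $f_\beta v$, and $e_\beta f_\beta v = \langle \mu,\beta^\vee \rangle v$. If this scalar is nonzero, then $f_\beta v \neq 0$. If it is zero, then $f_\beta v$ is fixed by all the positive root subgroups, and so it vanishes because $L(\mu)$ is simple. This proves~\eqref{it:edge}.
\end{proof}

\begin{prop}
\label{prop:roots}
The root datum of $G^\natural$ is determined by $\bX$, $\Gamma$, and the sets $\wt(V)$ for $V$ a simple $G$-module. If $\Phi \neq \varnothing$, then so is $p$.
\end{prop}

\begin{proof}
The inner product and $\xi$ are chosen using only $\bX$ and $\Gamma$, and then the given data determine the sets $\Omega(\mu)$. Let $\Sigma$ be the set of $\beta \in \bX$ for which there is an $\eta \in \bX$ such that
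\[
n\xi+\eta-\beta \in \Omega(n\xi+\eta) \qquad\text{for infinitely many $n>0$.}
\]
By Lemma~\ref{lem:vertex} and~\eqref{eqn:primitive}, we have $\Delta \subset \Sigma \subset \N\Delta$. (For the first inclusion when $p>0$, take $n$ divisible by $p$.) So $\Delta$ is the set of indecomposable elements of the monoid generated by $\Sigma$. The reflection attached to $\alpha \in \Delta$ lies in $\Gamma$, so it is the orthogonal reflection along $\alpha$. This determines $\alpha^\vee$, then $W$, and then all roots and coroots.

Suppose that $G$ and $G'$ give rise to the same data, that $\Phi \neq \varnothing$, and that $p \neq p'$. By symmetry we may assume that $p>0$. Choose $\alpha \in \Delta$, and use~\eqref{eqn:primitive} for $G'$ to find $\eta$ with $\langle \eta,\alpha^\vee \rangle \neq 0$ in $\bk'$. Put $\mu := n\xi + p\eta$, where $n$ is large and divisible by $p$, and also by $p'$ if $p'>0$. Then $\langle \mu,\alpha^\vee \rangle$ is zero in $\bk$ and nonzero in $\bk'$. By Lemma~\ref{lem:vertex}\eqref{it:edge}, the weight $\mu-\alpha$ lies in $\Omega'(\mu)$ but not in $\Omega(\mu)$, a contradiction.
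\end{proof}

\subsection{Reconstruction}

\begin{thm}
\label{thm:identity}
Let $\varphi : \sK^+(G) \simto \sK^+(G')$ be an isomorphism of semirings.
\begin{enumerate}
\item
\label{it:datum}
There is an isomorphism $u$ from the root datum of $G^\natural$ to that of $G'^\natural$ which satisfies~\eqref{eqn:u} and carries $\Gamma$ to $\Gamma'$.
\item
\label{it:char}
If $G^\circ$ is not a torus, then $p=p'$.
\item
\label{it:group}
Assume that $\bk=\bk'$ and $p \neq 2$. Then there is an isomorphism $\rho : G'^\circ \simto G^\circ$ such that
\begin{equation}
\label{eqn:rho}
\Res \circ \varphi = \rho^* \circ \Res.
\end{equation}
It is unique up to conjugation by $G$. It identifies the group of automorphisms of $G'^\circ$ induced by $G'$ with the group of automorphisms of $G^\circ$ induced by $G$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:dim}, Theorem~\ref{thm:weights} applies to $\varphi$. It gives an isomorphism $u : \bX \simto \bX'$ that carries $\Gamma$ to $\Gamma'$. Since $\varphi$ is bijective on simple classes, $u$ also matches the sets of weights of the simple modules. Now~\eqref{it:datum} and~\eqref{it:char} follow from Proposition~\ref{prop:roots}.

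In the situation of~\eqref{it:group} we have $G^\natural = G^\circ$ and $G'^\natural=G'^\circ$. By the isomorphism theorem~\cite[Theorem~9.6.2]{springer}, $u$ is induced by an isomorphism $\rho$ with $\rho(T')=T$, which is unique up to conjugation by $T$. Equation~\eqref{eqn:rho} is then equivalent to~\eqref{eqn:u}.

Let $\rho_1$ be another isomorphism satisfying~\eqref{eqn:rho}. After conjugating by $G^\circ$, we may assume that $\rho_1(T')=T$. By the uniqueness in Theorem~\ref{thm:weights}, after conjugating further by $N_G(T)$ we may assume that $\rho_1$ induces $u$. Then $\rho_1$ is $T$-conjugate to $\rho$.

For $g' \in G'$, the isomorphism $\rho \circ \ad(g')$ also satisfies~\eqref{eqn:rho}, so it equals $\ad(g) \circ \rho$ for some $g \in G$. Together with the same argument for $\varphi^{-1}$, this gives the last assertion.
\end{proof}

\section{Finiteness}
\label{sec:finite}

Remark~\ref{rmk:sharp}\eqref{it:O2} shows that $G$ itself need not be determined by its fusion rules, even when $A$ is. Here we prove that the remaining ambiguity is finite.

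From now on, $\bk = \bk'$. If $p>0$, a finite normal $p$-subgroup acts trivially on all simple modules, so dividing by it does not change the semiring. We will call a reductive group \emph{$p$-reduced} if $p=0$ or if it has no nontrivial finite normal $p$-subgroup.

\subsection{The component group}

For a finite group $F$, let $O_p(F)$ be its largest normal $p$-subgroup, or the trivial group if $p=0$. This is the intersection of the kernels of the simple $\bk F$-modules.

\begin{lem}
\label{lem:Op}
If $G$ is $p$-reduced, then $O_p(A) \to \Out(G^\circ)$ is injective.
\end{lem}

\begin{proof}
We may assume that $p>0$. Let $P$ be the kernel, and let $\tilde P \subset G(\bk)$ be the group of elements that centralize $G^\circ$ and map into $P$. It is normal in $G(\bk)$, and it is a central extension of $P$ by the center $Z = \Hom(\bX/\Z\Phi, \bk^\times)$ of $G^\circ(\bk)$. The $p$th power map is bijective on $Z$, so $\tilde P \cong Z \times P$. The elements of $p$-power order in $\tilde P$ thus form a normal subgroup of $G(\bk)$ isomorphic to $P$. Hence $P$ is trivial.
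\end{proof}

\begin{lem}
\label{lem:bound}
Suppose that $\sK^+(G') \cong \sK^+(G)$. Then $A$ and $A'$ have the same number of simple modules of each dimension. If $G'$ is $p$-reduced, then $|A'|$ is bounded in terms of $G$.
\end{lem}

\begin{proof}
The simple $A$-modules are the simple $G$-modules whose only weight is $0$. So the first assertion follows from Theorem~\ref{thm:identity}\eqref{it:datum}. Let $d_1, \dots, d_r$ be the dimensions of these modules. If $p=0$, then $|A'| = \sum d_i^2$.

Suppose that $p>0$, and put $q := p^{r!}$. Twisting by the Frobenius automorphism of $\bk$ permutes the $r$ simple $A'$-modules, so their traces lie in $\F_q$. They are therefore defined over $\F_q$, by~\cite[Theorem~9.14]{isaacs}. Thus $A'/O_p(A')$ embeds in $\prod_i \GL_{d_i}(\F_q)$. By Lemma~\ref{lem:Op}, we also have $|O_p(A')| \le |\Gamma'| = |\Gamma|$.
\end{proof}

\subsection{Groups with given fusion rules}

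\begin{thm}
\label{thm:finite}
Up to isomorphism, there are only finitely many $p$-reduced reductive groups $G'$ over $\bk$ with $\sK^+(G') \cong \sK^+(G)$.

Assume in addition that $p \neq 2$, that $A \to \Out(G^\circ)$ is injective, and that $H^2(A,Z)=0$, where $Z$ is the center of $G^\circ(\bk)$. Then every such $G'$ is isomorphic to $G$.
\end{thm}

\begin{proof}
Use Theorem~\ref{thm:identity}\eqref{it:datum} to identify $(\bX',\Gamma')$ with $(\bX,\Gamma)$. The root datum of $G'^\circ$ is obtained from that of $G^\natural$ by halving some roots and doubling their coroots. So there are finitely many possibilities for $G'^\circ$ together with the finite subgroup $\Gamma/W \subset \Out(G'^\circ)$. By Lemma~\ref{lem:bound}, there are finitely many possibilities for $A'$ and its surjection onto this subgroup.

Fix these data, and let $Z'$ be the center of $G'^\circ(\bk)$. The equivalence classes of extensions of $A'$ by the abstract group $G'^\circ(\bk)$ with the given outer action, if there are any, form a torsor under $H^2(A',Z')$; see~\cite[Theorem~IV.6.6]{brown}. An equivalence between two algebraic extensions is the identity on $G'^\circ$, so it is an isomorphism of algebraic groups. It thus suffices to show that $H^2(A',Z')$ is finite. Now $Z'$ is an extension of a finite group by a torus $S$. The group $H^2(A',S)$ is killed by $m := |A'|$. Since $S$ is divisible, it is therefore a quotient of the finite group $H^2(A',S[m])$, where $S[m]$ is the $m$-torsion subgroup. This proves the first assertion.

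Under the additional assumptions, Theorem~\ref{thm:identity}\eqref{it:group} identifies $G'^\circ$ with $G^\circ$, and the image of $A'$ in $\Out(G^\circ)$ with $A$. By Lemma~\ref{lem:bound}, the group $A'$ and its quotient $A$ have the same number of simple modules. So the kernel of $A' \to A$ lies in $O_p(A')$, and it is trivial by Lemma~\ref{lem:Op}. Since $H^2(A,Z)=0$, the extensions $G'$ and $G$ are equivalent.
\end{proof}

For example, when $p \neq 2$ the second assertion applies to the automorphism group of any connected semisimple group.

\section{Compact groups and abstract groups}
\label{sec:other}

We conclude by transferring Theorem~\ref{thm:identity} to two other settings.

\subsection{Compact groups}

For a compact Hausdorff group $K$, let $\sK^+(K)$ be the semiring of characters of its continuous finite-dimensional complex representations.

\begin{thm}
\label{thm:compact}
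Let $K$ and $K'$ be compact groups, and let $\varphi : \sK^+(K) \simto \sK^+(K')$ be an isomorphism of semirings. There is an isomorphism of topological groups $\rho : K'^\circ \simto K^\circ$ such that
\begin{equation}
\label{eqn:compact}
\varphi(\chi)(h) = \chi(\rho(h)) \qquad\text{for all $\chi \in \sK^+(K)$ and $h \in K'^\circ$.}
\end{equation}
It is unique up to conjugation by $K$. If $K$ is a Lie group, then so is $K'$, and there are only finitely many possibilities for $K'$ up to isomorphism.
\end{thm}

\begin{proof}
Suppose first that both groups are Lie groups. Complexification does not change the semiring, the root datum, or the group $\Gamma$. So Theorem~\ref{thm:identity}\eqref{it:datum} applies. The existence and uniqueness of $\rho$ follow as in the proof of Theorem~\ref{thm:identity}\eqref{it:group}, using the isomorphism theorem for connected compact Lie groups.

In general, let $\mathcal{X}$ be the set of nonzero self-dual characters of $K$, directed by inclusion of representations. For $\chi \in \mathcal{X}$, let $K_\chi$ be the image of $K$ in the representation with character $\chi$. This is a Lie group, and its irreducible characters are the constituents of the powers of $\chi$. The dual of an irreducible character $\omega$ is the unique irreducible $\omega'$ such that $\omega\omega'$ contains $1$. Hence $\varphi(\chi)$ is self-dual, and $\varphi$ restricts to an isomorphism
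\[
\sK^+(K_\chi) \simto \sK^+(K'_{\varphi(\chi)}).
\]
Let $I_\chi$ be the set of isomorphisms $(K'_{\varphi(\chi)})^\circ \simto K_\chi^\circ$ that satisfy~\eqref{eqn:compact} for this restriction. By the Lie case, $I_\chi$ is a nonempty homogeneous space for $K$ with closed stabilizers. It is thus a compact Hausdorff space.

Suppose that $\chi$ is contained in $\omega \in \mathcal{X}$. The map $K_\omega^\circ \to K_\chi^\circ$ is surjective, and its kernel is the set where $\chi$ takes the value $\chi(1)$. The same holds for $K'$ and $\varphi(\chi)$. By~\eqref{eqn:compact}, each element of $I_\omega$ matches the two kernels. We obtain a $K$-equivariant, hence continuous, map $I_\omega \to I_\chi$. The inverse limit of the $I_\chi$ is nonempty by compactness. Since $K^\circ = \varprojlim K_\chi^\circ$, and likewise for $K'$, any element of this limit gives the required $\rho$.

Given two such isomorphisms, consider for each $\chi$ the set of elements of $K$ that carry the image of the first in $I_\chi$ to that of the second. These sets form a filtered family of nonempty closed subsets of $K$, so they have a common point. This proves uniqueness.

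Finally, if $K$ is a Lie group, then $K = K_\chi$ for some $\chi$, and hence $K' = K'_{\varphi(\chi)}$. A compact Lie group is determined by its complexification, so the last assertion follows from Theorem~\ref{thm:finite}.
\end{proof}

\subsection{A Tannakian theorem}

For an abstract group $\Pi$, let $\sK^+(\Pi)$ be the Grothendieck semiring of its finite-dimensional representations over $\bk$. Suppose that $\varphi : \sK^+(G) \to \sK^+(\Pi)$ sends simple classes to simple classes. If $G$ is connected and $p=0$, the main theorem of~\cite{klv} says that $\varphi$ comes from a homomorphism $\Pi \to G(\bk)$. For disconnected $G$ this is false, by Remark~\ref{rmk:sharp}\eqref{it:O2}. It becomes true on a subgroup of finite index. As in~\cite{klv}, the proof replaces $\Pi$ by an algebraic group.

\begin{thm}
\label{thm:tannaka}
Let $\varphi : \sK^+(G) \to \sK^+(\Pi)$ be a homomorphism of semirings that sends simple classes to simple classes. If $p>0$, assume that $\varphi$ is injective. Then there are a normal subgroup $\Pi^\circ \subset \Pi$ of finite index and a homomorphism $\rho : \Pi^\circ \to G^\circ(\bk)$ such that
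\[
\varphi(x)|_{\Pi^\circ} = \rho^* x \qquad\text{for all $x \in \sK^+(G)$.}
\]
\end{thm}

\begin{proof}
Choose a closed embedding $G \subset \GL(E)$, and put $V_0 := E \oplus E^*$. Every simple $G$-module is a composition factor of a tensor power of $V_0$. Let $U$ be the semisimple $\Pi$-module with class $\varphi[V_0]$, and let $H \subset \GL(U)$ be the Zariski closure of the image of $\Pi$. Since $U$ is semisimple, $H$ is reductive. By density, $\sK^+(H)$ is a subsemiring of $\sK^+(\Pi)$ spanned by simple classes, and it contains the image of $\varphi$. We regard $\varphi$ as a map to $\sK^+(H)$. It preserves dimensions by Lemma~\ref{lem:dim}.

We claim that $\varphi$ is surjective. The weights of $V_0$ sum to zero, so by Theorem~\ref{thm:weights} the weights of $U$ do too. Thus $\det U$ is trivial on $H^\circ$, and has finite order. It follows that $U^* \cong \Lambda^{\dim U-1}U \otimes (\det U)^{-1}$ is a subquotient of a tensor power of $U$. So every simple $H$-module occurs in some $[U]^n = \varphi[V_0^{\otimes n}]$, and the claim follows.

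Next we reduce to the case where $\varphi$ is injective. There is nothing to do unless $p=0$. In that case, the simple classes that $\varphi$ sends to $1$ form a group $\Xi$ of one-dimensional characters of $G$. Let $G_1$ be the intersection of their kernels. It is a reductive normal subgroup, and the simple $G/G_1$-modules are exactly the elements of $\Xi$. For simple $G$-modules $V_1$ and $V_2$, we have
\[
\dim \Hom_{G_1}(V_1,V_2) = \sum_{\chi \in \Xi} [V_1^* \otimes V_2 : \chi] = \bigl[\varphi[V_1^*]\, \varphi[V_2] : 1\bigr].
\]
Taking $V_1=V_2$ shows that $\varphi[V_1^*]$ is dual to $\varphi[V_1]$. So the right-hand side is $1$ if $\varphi[V_1]=\varphi[V_2]$, and $0$ otherwise. Since every simple $G_1$-module occurs in some $G$-module, $\varphi$ factors through an isomorphism $\sK^+(G_1) \simto \sK^+(H)$. We may therefore replace $G$ by $G_1$.

Now $\varphi$ is an isomorphism. By Theorem~\ref{thm:identity}\eqref{it:datum} and the isomorphism theorem, there is an isomorphism $H^\natural \simto G^\natural$ compatible with $\varphi$ on formal characters. Let $\Pi^\circ$ be the preimage of $H^\circ$, and let $\rho$ be the composition
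\[
\Pi^\circ \to H^\circ(\bk) \to H^\natural(\bk) \simto G^\natural(\bk) \xrightarrow{\iota^{-1}} G^\circ(\bk).
\]
By~\S\ref{ss:natural}, it has the required property.
\end{proof}

\end{document}
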